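\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\CtHL}{\Ct_{\mathrm{HL}}}
\newcommand{\CsHL}{C^{*}_{\mathrm{HL}}}
\newcommand{\MsHL}{M^{*}_{\mathrm{HL}}}
\newcommand{\MtHL}{\Mt_{\mathrm{HL}}}
\newcommand{\one}{\mathbf{1}}

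\begin{document}

\title[A short proof of sharp Solyanik estimates]{A short proof of the sharp discrete and ergodic\\ Solyanik estimates for balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42B25, 37A46; Secondary 37A30}
\keywords{Solyanik estimates, Tauberian constants, maximal operators, rising sun lemma}

\begin{abstract}
Let $\CtHL(\alpha)$ be the sharp Tauberian constant of the uncentered maximal operator over Euclidean balls on $\Z^n$. Huang recently proved that $\CtHL(\alpha)-1\asymp_n(1-\alpha)^{1/n}$ as $\alpha\to1^-$, and deduced the sharp exponent for the corresponding ergodic operator. That proof uses Mukherjee's sharp covering theorem and a dilation inequality for unions of balls. We give a short, self-contained proof that uses neither. By convexity, each lattice point of a ball is a corner of a lattice parallelepiped that lies in the ball, contains a fixed proportion of its lattice points, and has its edge directions in a fixed finite set. The upper bound then follows from $n$ applications of the one-dimensional rising sun lemma. The same argument gives the upper bound for convex sets of bounded eccentricity.
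\end{abstract}

\maketitle

\section{Introduction}

\subsection{Solyanik estimates}

Let $\cB$ be a \emph{basis}, that is, a family of bounded open sets in $\R^n$ each of which contains $0$, and write $A_\Z\coloneqq A\cap\Z^n$ for $A\subset\R^n$. An \emph{action} will mean a family $U^j=U_1^{j_1}\cdots U_n^{j_n}$, $j\in\Z^n$, generated by commuting invertible measure-preserving transformations of a probability space $(\Omega,\Sigma,\mu)$. The discrete and ergodic maximal operators of $\cB$ are
\[
\Mt_\cB f(m)\coloneqq\sup_{R\in\cB}\frac1{\#R_\Z}\sum_{j\in R_\Z}|f(m+j)|,\qquad
M^*_\cB f(\omega)\coloneqq\sup_{R\in\cB}\frac1{\#R_\Z}\sum_{j\in R_\Z}|f(U^j\omega)|,
\]
where $m\in\Z^n$ and $\omega\in\Omega$. Their \emph{sharp Tauberian constants} at a level $0<\alpha<1$ are
\[
\Ct_\cB(\alpha)\coloneqq\sup_{0<\#E<\infty}\frac{\#\{\Mt_\cB\one_E>\alpha\}}{\#E},\qquad
C^*_\cB(\alpha)\coloneqq\sup_{\mu(E)>0}\frac{\mu(\{M^*_\cB\one_E>\alpha\})}{\mu(E)}.
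\]
The subscript $\mathrm{HL}$ refers to the basis of all open Euclidean balls that contain $0$.

A \emph{Solyanik estimate} with exponent $p$ says that such a constant is $1+O((1-\alpha)^p)$ as $\alpha\to1^-$. For Lebesgue averages on $\R^n$, Solyanik~\cite{So} found the exponent $1/n$ for axis-parallel rectangles. For balls, Hagelstein and Parissis~\cite{HP14} obtained $1/(n+1)$, and Mukherjee~\cite{Mu} reached the sharp value $2/(n+1)$. In the discrete and ergodic settings, Hagelstein and Parissis~\cite{HP16} obtained $1/(n(n+1))$ for balls and asked whether this could be improved. Huang~\cite{Hu} showed that the sharp value there is $1/n$.

The upper bound in \cite{Hu} depends on two geometric results. The first is the covering theorem \cite[Theorem~A]{Mu}, which selects from a finite family of balls a subfamily with overlap $O(\delta^{-(n-1)/2})$ whose $(1+\delta)$-dilates cover the original union. When $n\ge3$, a covering lemma of Han and Lu~\cite{HL} can take its place. The second is a bound for the volume of a union of dilated balls \cite[Lemma~3.1]{Mu}. Lattice counts are then compared with volumes, with an error that must be tracked to first order. The aim of this note is to replace all of this by a counting argument in which only intervals of integers are ever selected.

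\subsection{Main results}

We give a new proof of the main theorem of \cite{Hu}.

\begin{theorem}[{\cite[Theorem~1.1]{Hu}}]\label{thm:discrete}
In each dimension $n\ge1$ there are constants $c_n,C_n>0$ and $0<\alpha_n<1$ for which
\[
c_n(1-\alpha)^{1/n}\le\CtHL(\alpha)-1\le C_n(1-\alpha)^{1/n}\qquad\text{whenever }\alpha_n<\alpha<1.
\]
\end{theorem}

The idea is to count the points \emph{outside} $E$. If they have density less than $1-\alpha$ in a ball, then they have density $O(1-\alpha)$ in any subset of comparable size. So we may throw away most of the ball without affecting the exponent. We keep only a parallelepiped with a corner at the point under consideration. Finitely many shapes of parallelepiped suffice, and each can be treated one direction at a time.

The treatment of a single shape is a discrete, one-sided form of the iteration in \cite[Lemma~2 and Theorem~2]{HP14}, and Solyanik had already deduced the estimate for cubes from the one for rectangles. It is remarked in \cite[Section~1]{HP14} that Solyanik's method does not readily extend to uncentered balls. Our contribution is the observation that Lemma~\ref{lem:corner} provides such an extension. That lemma is a lattice version of the interior cone property; a similar reduction to finitely many parallelepipeds goes back to Gagliardo~\cite{Ga} in the theory of Sobolev spaces. For the lower bound we use Huang's example, with integer parameters that shorten the verification.

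The ergodic estimate follows by transference. As in \cite{Hu}, an action \emph{admits arbitrarily large Rokhlin towers} if, for each $K\ge1$, some set $\Omega_0$ of positive measure has pairwise disjoint images $U^j\Omega_0$, $j\in\{0,\dots,K-1\}^n$.

\begin{theorem}[{\cite[Theorem~3.1]{HP16}, \cite[Theorem~1.2]{Hu}}]\label{thm:transference}
For any basis $\cB$ and any $0<\alpha<1$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item every action satisfies $C^*_\cB(\alpha)\le\Ct_\cB(\alpha)$;
\item equality holds if the action admits arbitrarily large Rokhlin towers.
\end{enumerate}
Such towers exist if the probability space is standard and the points with trivial stabilizer form a set of positive measure, as they do for a free action.
\end{theorem}

\begin{corollary}[{\cite[Corollary~1.3]{Hu}}]\label{cor:ergodic}
Let $\alpha_n<\alpha<1$. Every action satisfies $\CsHL(\alpha)-1\le C_n(1-\alpha)^{1/n}$, and every action admitting arbitrarily large Rokhlin towers satisfies $\CsHL(\alpha)-1\ge c_n(1-\alpha)^{1/n}$. Thus $1/n$ is the best exponent valid for all actions.
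\end{corollary}

We claim no novelty for the transference argument, and include it so that Corollary~\ref{cor:ergodic} is also proved without outside results. The separate comparison of discrete and Euclidean constants in \cite[Section~6]{Hu} is not needed for these statements, and we do not revisit it.

\subsection{Organization}

Section~\ref{sec:prelim} contains two short lemmas. They give the upper bound of Theorem~\ref{thm:discrete} in Section~\ref{sec:upper}, and the lower bound follows in Section~\ref{sec:lower}. Section~\ref{sec:transference} deals with transference, and Section~\ref{sec:remarks} with the scope of the method.

\section{Preliminaries}\label{sec:prelim}

We denote by $B(c,r)$ the open ball of radius $r$ about $c$, and by $e_1,\dots,e_n$ the standard basis of $\R^n$. Also $\N=\{1,2,\dots\}$.

Fix $0<\delta<1$. For $E\subset\Z^n$ and $v\in\Z^n\setminus\{0\}$, let $H_vE$ be the set of those $m\in\Z^n$ such that, for some $k\in\N$, fewer than $\delta k$ points of the progression
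\begin{equation}\label{eq:progression}
m,\ m+v,\ \dots,\ m+(k-1)v
\end{equation}
lie outside $E$. Our first lemma is a discrete form of Riesz's rising sun lemma~\cite{Ri}, with its usual greedy proof.

\begin{lemma}\label{lem:sun}
If $E$ is finite, then $E\subset H_vE$ and $\#H_vE\le(1-\delta)^{-1}\#E$.
\end{lemma}

\begin{proof}
Taking $k=1$ gives the inclusion. Let $F\subset H_vE$ be finite, and order each coset of $\Z v$ in the direction of $v$. In each coset that meets $F$, take the first point $m$ of $F$ and a progression \eqref{eq:progression} witnessing $m\in H_vE$. Repeat with the first point of $F$ not yet covered, until none remains. The chosen progressions are disjoint and cover $F$, and each has more than a fraction $1-\delta$ of its points in $E$. Hence $(1-\delta)\#F\le\#E$, and $F$ was arbitrary.
\end{proof}

Let $\cV$ be the set of linearly independent $n$-tuples $\bv=(v_1,\dots,v_n)$ of lattice points in $B(0,4n)$. It is finite and depends only on $n$.

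\begin{lemma}\label{lem:corner}
For every ball $B\ni0$ there are $\bv\in\cV$ and $k\in\N$ such that $\#B_\Z\le(4n^2k)^n$ and
\[
a_1v_1+\dots+a_nv_n\in B\qquad\text{for all }a_1,\dots,a_n\in\{0,\dots,k-1\}.
\]
\end{lemma}

\begin{proof}
Write the radius of $B$ as $2nt$ and put $k\coloneqq\lceil t/n\rceil$. Then $B$ lies in an open axis-parallel cube of integer side length $4n^2k\ge4nt$, which gives the bound on $\#B_\Z$.

The ball $B'\coloneqq\{x:tx\in B\}$ has radius $2n$ and contains $0$, so $B'\subset B(0,4n)$. Let $z$ be a lattice point nearest to its center. Since $\sqrt n/2+1<2n$, the points $z,z+e_1,\dots,z+e_n$ lie in $B'$. They span $\R^n$, so $n$ of them form a tuple $\bv\in\cV$. If $0\le a_i\le k-1$, then $0\le a_i/t<1/n$. Therefore $\sum_ia_iv_i=\sum_i(a_i/t)\,tv_i$ is a convex combination of the points $0,tv_1,\dots,tv_n$ of $B$.
\end{proof}

\section{The upper bound for the discrete constant}\label{sec:upper}

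\begin{proposition}\label{prop:upper}
Let $n\ge1$ and $0<\alpha<1$, and suppose that $\delta\coloneqq4n^2(1-\alpha)^{1/n}<1$. Then
\[
\CtHL(\alpha)-1\le\#\cV\cdot\big((1-\delta)^{-n}-1\big).
\]
\end{proposition}

\begin{proof}
Let $E\subset\Z^n$ be finite and nonempty, and put $E_\bv\coloneqq H_{v_1}H_{v_2}\cdots H_{v_n}E$ for $\bv\in\cV$. By Lemma~\ref{lem:sun}, applied $n$ times, $E_\bv$ consists of $E$ and at most $((1-\delta)^{-n}-1)\#E$ further points. So it is enough to show that
\begin{equation}\label{eq:inclusion}
\{\MtHL\one_E>\alpha\}\subset\bigcup_{\bv\in\cV}E_\bv.
\end{equation}

Suppose that $m\in\Z^n$ belongs to no $E_\bv$. Given a ball $B\ni0$, take $\bv$ and $k$ from Lemma~\ref{lem:corner}. Since $m\notin H_{v_1}(H_{v_2}\cdots H_{v_n}E)$, at least $\delta k$ values $a_1\in\{0,\dots,k-1\}$ satisfy
\[
m+a_1v_1\notin H_{v_2}\cdots H_{v_n}E.
\]
For each of these, at least $\delta k$ values $a_2\in\{0,\dots,k-1\}$ satisfy $m+a_1v_1+a_2v_2\notin H_{v_3}\cdots H_{v_n}E$, and so on. After $n$ steps we have at least $(\delta k)^n$ tuples $(a_1,\dots,a_n)$ with $m+\sum_ia_iv_i\notin E$. The vectors $\sum_ia_iv_i$ lie in $B_\Z$, and they are distinct by linear independence. Hence
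\[
\#\{j\in B_\Z:m+j\notin E\}\ge(\delta k)^n=(1-\alpha)(4n^2k)^n\ge(1-\alpha)\,\#B_\Z.
\]
As $B$ was arbitrary, $\MtHL\one_E(m)\le\alpha$. This proves \eqref{eq:inclusion}.
\end{proof}

\section{The lower bound for the discrete constant}\label{sec:lower}

As in \cite[Section~4]{Hu}, we use balls that have exactly one lattice point outside a box.

\begin{proposition}\label{prop:lower}
For all $n\ge1$ and $0<\alpha<1$,
\[
\CtHL(\alpha)-1\ge\frac{(1-\alpha)^{1/n}}{2^{n+1}\sqrt n}.
\]
\end{proposition}

\begin{proof}
Let $k\coloneqq\lceil\sqrt n\,(1-\alpha)^{-1/n}\rceil$ and $B\coloneqq B(ke_1,\sqrt{k^2+1})$. Squared distances between lattice points are integers, so $B_\Z=\{j\in\Z^n:|j-ke_1|\le k\}$. Consequently
\begin{equation}\label{eq:tip}
0\in B,\qquad B_\Z\setminus\{0\}\subset[1,2k]\times[-k,k]^{n-1},\qquad \#B_\Z>(k/\sqrt n)^n\ge\frac1{1-\alpha},
\end{equation}
where the last part counts the lattice points of the cube $ke_1+[0,k/\sqrt n]^n\subset B$. Put
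\[
E\coloneqq\{1,\dots,2k\}\times\{1,\dots,4k\}^{n-1},\qquad F\coloneqq\{0\}\times\{k+1,\dots,3k\}^{n-1}.
\]
If $m\in F$, then $m+j\in E$ for all $j\in B_\Z\setminus\{0\}$, so $\MtHL\one_E(m)\ge1-1/\#B_\Z>\alpha$. The ball $B(0,\frac12)$ shows that $\MtHL\one_E=1$ on $E$. Since $E$ and $F$ are disjoint,
\[
\CtHL(\alpha)-1\ge\frac{\#F}{\#E}=\frac1{2^nk},
\]
and it remains to note that $k\le2\sqrt n\,(1-\alpha)^{-1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
The lower bound is Proposition~\ref{prop:lower}. Let $\alpha_n\coloneqq1-(8n^3)^{-n}$. For $\alpha_n<\alpha<1$ we have $n\delta<1/2$ in Proposition~\ref{prop:upper}, whence $(1-\delta)^{-n}\le(1-n\delta)^{-1}\le1+2n\delta$. This gives the upper bound with $C_n\coloneqq8n^3\,\#\cV$.
\end{proof}

\section{Two-sided transference}\label{sec:transference}

Part (i) of Theorem~\ref{thm:transference} is proved by Calder\'on's method~\cite{Ca}. For part (ii) we follow the argument given for rectangles in \cite[Section~4]{HP17}. Both \cite{HP17} and \cite{Hu} obtain towers from the Rokhlin lemma of Katznelson and Weiss~\cite{KW}. Since the towers need not fill most of the space, the following routine fact is enough. We write $Q_N\coloneqq\{-N,\dots,N\}^n$.

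\begin{lemma}\label{lem:towers}
An action on a standard probability space admits arbitrarily large Rokhlin towers if its points with trivial stabilizer form a set of positive measure.
\end{lemma}

\begin{proof}
As the space is standard, there is a measurable injection $\phi\colon\Omega\to[0,1]$. Given $K\in\N$, the measurable function
\[
d(\omega)\coloneqq\min_{j\in Q_K\setminus\{0\}}|\phi(U^j\omega)-\phi(\omega)|
\]
is positive at each point with trivial stabilizer. So there are $\eta>0$ and an interval $I$ of length $\eta$ for which $\Omega_0\coloneqq\{d>\eta\}\cap\phi^{-1}(I)$ has positive measure. If $\omega\in\Omega_0$ and $j\in Q_K\setminus\{0\}$, then $\phi(U^j\omega)\notin I$. Thus $U^j\Omega_0\cap\Omega_0=\emptyset$ for these $j$, which include all differences of distinct elements of $\{0,\dots,K-1\}^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transference}]
(i) We may assume that $\Ct_\cB(\alpha)<\infty$. Let $E\in\Sigma$ and $L,N\in\N$. Let $G_L$ be the set of $\omega$ such that $\sum_{j\in R_\Z}\one_E(U^j\omega)>\alpha\,\#R_\Z$ for some $R\in\cB$ with $R_\Z\subset Q_L$. These sets are measurable and increase to $\{M^*_\cB\one_E>\alpha\}$. For $\omega\in\Omega$ put $\Et_\omega\coloneqq\{j\in Q_{N+L}:U^j\omega\in E\}$. If $m\in Q_N$ and $U^m\omega\in G_L$, then $\Mt_\cB\one_{\Et_\omega}(m)>\alpha$. Hence
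\[
\#\{m\in Q_N:U^m\omega\in G_L\}\le\Ct_\cB(\alpha)\,\#\Et_\omega.
\]
Integration in $\omega$ gives $\#Q_N\cdot\mu(G_L)\le\Ct_\cB(\alpha)\,\#Q_{N+L}\cdot\mu(E)$. Divide by $\#Q_N$, let $N\to\infty$, and then let $L\to\infty$.

(ii) Let $\Et\subset\Z^n$ be finite and nonempty, and let $F$ be a finite subset of $\{\Mt_\cB\one_{\Et}>\alpha\}$. The set $\Et\cup F$ lies in a translate of some cube $\{0,\dots,K-1\}^n$, so there is a set $\Omega_0$ of positive measure whose images $U^j\Omega_0$, $j\in\Et\cup F$, are pairwise disjoint. Put $E\coloneqq\bigcup_{j\in\Et}U^j\Omega_0$. For $\omega\in\Omega_0$ we have $\one_E(U^j\omega)\ge\one_{\Et}(j)$ for all $j\in\Z^n$, and therefore
\[
M^*_\cB\one_E(U^m\omega)\ge\Mt_\cB\one_{\Et}(m)>\alpha\qquad(m\in F).
\]
Thus $\{M^*_\cB\one_E>\alpha\}$ has measure at least $\#F\cdot\mu(\Omega_0)$, while $\mu(E)=\#\Et\cdot\mu(\Omega_0)$. It follows that $C^*_\cB(\alpha)\ge\#F/\#\Et$ for all such $F$ and $\Et$, so $C^*_\cB(\alpha)\ge\Ct_\cB(\alpha)$.

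The last assertion of the theorem is Lemma~\ref{lem:towers}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ergodic}]
Both inequalities are immediate from Theorems~\ref{thm:discrete} and~\ref{thm:transference}. The second is not vacuous: rotations of $\R/\Z$ by $\theta_1,\dots,\theta_n$ generate a free action when $1,\theta_1,\dots,\theta_n$ are rationally independent.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\begin{remark}[Convex sets]
Curvature plays no part in the upper bound. Fix $\lambda\in\N$, and suppose that each $R\in\cB$ is convex and satisfies $B(c,r)\subset R\subset B(c,\lambda r)$ for some $c$ and $r$. With $r=2nt$, the proof of Lemma~\ref{lem:corner} applies to $R$ once $B(0,4n)$ is replaced by $B(0,4n\lambda)$ and $4n^2k$ by $4n^2\lambda k$. The proof of Proposition~\ref{prop:upper}, with $\delta=4n^2\lambda(1-\alpha)^{1/n}$, then gives
\[
C^*_\cB(\alpha)\le\Ct_\cB(\alpha)\le1+C_{n,\lambda}(1-\alpha)^{1/n}
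\]
for $\alpha$ near $1$. In particular, the discrete exponent for the homothets of any convex body, which is the subject of \cite[Question~7.4]{Hu}, is at least $1/n$.
\end{remark}

\begin{remark}[An action without large towers]
Let $n=2$, let $U_1$ be an irrational rotation of the circle, and let $U_2$ be the identity. The exponent of this action, asked for in \cite[Question~7.5]{Hu}, is $1/2$. Indeed, take $k$ and $B$ as in \eqref{eq:tip}, choose an arc $I$ so short that $I,U_1I,\dots,U_1^{2k}I$ are disjoint, and put $E\coloneqq U_1I\cup\dots\cup U_1^{2k}I$. By \eqref{eq:tip}, $\MsHL\one_E>\alpha$ on $I$ as well as on $E$. Hence $\CsHL(\alpha)-1\ge1/(2k)\ge(1-\alpha)^{1/2}/(4\sqrt2)$, and Corollary~\ref{cor:ergodic} supplies the matching upper bound.
\end{remark}

\begin{remark}[Limits of the method]
We have not optimized $C_n$. The trivial bound $\#\cV\le(8n)^{n^2}$ makes it explicit, but the covering argument of \cite{Hu} gives a much smaller constant as $\alpha\to1^-$. Also, because our argument ignores curvature, it does not yield Mukherjee's Euclidean exponent $2/(n+1)$ for $n\ge2$.
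\end{remark}

\end{document}
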